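\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\barPh}{\overline{\Phi}}
\newcommand{\Cau}{\mathsf{C}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\pto}{\xrightarrow{p}}

\title[A short proof for the Cauchy combination test]{A short proof of the fixed-level limit theorem for the Cauchy combination test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cauchy combination test (CCT) averages the Cauchy scores of $K$ $p$-values and compares the average with a standard Cauchy quantile. Ota (2026) determined its behaviour at a fixed level for equicorrelated Gaussian statistics with correlation $\rho_K\to0$. Given the common factor, the average is asymptotically a $1$-stable variable plus an explicit centring, and as a result the size tends to the nominal level precisely when $\rho_K(\log K)^3\to0$. We give a short, self-contained proof. Conditionally on the factor, the density of one score is the standard Cauchy density times a bounded, explicit function. Dominated convergence then gives the stable limit after the substitution $x\mapsto Kx$, and the centring after the substitution $x=K^y$. The argument also covers $\rho_K\log K\to\infty$, which previously required a separate method. The exactness criteria for the raw test and for Ota's boundary-layer calibrated test follow.
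\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Cauchy combination test of Liu and Xie \cite{LiuXie2020} is exact for independent $p$-values. Under many forms of dependence it stays accurate as the level $\alpha$ tends to zero. Ota \cite{Ota2026} asked what happens when $\alpha$ is held fixed and the number $K$ of $p$-values grows, and answered the question for the one-factor Gaussian model with common correlation $\rho_K$.

The main theorem of that paper \cite[Theorem~3.3]{Ota2026} splits the statistic, given the factor, into a $1$-stable fluctuation and a deterministic centring. The centring produces the sharp exactness condition $\rho_K(\log K)^3\to0$, and it motivates a corrected cutoff that is exact whenever $\rho_K\log K\to0$.

The original proof works with tail probabilities. It derives locally uniform tail asymptotics from Mills' ratio and converts them into convergence of intensity measures. It then obtains a compound Poisson limit for the large scores, controls the small scores by a second tail estimate and a variance bound, and removes the truncations. The centring is expanded twice, according to whether or not $\rho_K\log K$ vanishes. The exactness criterion needs a further argument for $\rho_K\log K\to\infty$, based on fractional moments and the von Bahr--Esseen inequality. We show that these steps can be avoided by working with densities.

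\subsection{Main contributions}
Our contribution is a proof of Ota's theorem (Theorem~\ref{thm:main} below), with all of its conclusions and no added hypotheses. It rests on one observation. Given that the factor equals $v$, the likelihood ratio of a score with respect to the standard Cauchy law is explicit, and completing a square shows that
\[
  \text{likelihood ratio}\ \le\ \frac{e^{v^2/2}}{\sqrt{1-\rho}}
  \qquad\text{on the whole real line.}
\]
This simplifies the argument in three ways.

First, the rescaled score densities are dominated by a multiple of $x^{-2}$. Their pointwise limit can therefore be inserted directly in the characteristic function, without separating large and small scores. Second, one further integral gives both expansions of the centring. Third, the bound does not involve $K$, so $\rho_K\log K\to\infty$ needs no separate concentration estimate. The only Gaussian tail estimate that we use is $\log\barPh(z)\sim-z^2/2$.

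The complete proof consists of Lemma~\ref{lem:density} and the two steps in Appendix~\ref{app:main}. We also derive the other principal null results of \cite{Ota2026}: the phase diagram, the exactness criteria for the raw and calibrated tests, and the limit at fixed correlation. We do not revisit the power analysis or the finer results on the cutoff and on the estimation of $\rho_K$.

\subsection{Related work}
The closest work is \cite{Ota2026}, which contains the only earlier proof known to us. The statements below are due to Ota, apart from minor extensions such as the endpoint $c=\infty$ in Theorem~\ref{thm:main}. We also keep several of Ota's devices: conditioning on the factor, centring by a truncated mean, and folding that mean onto the positive half-line. The passage from the main theorem to its corollaries follows the same outline as there. No result of \cite{Ota2026} is used as an input.

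The ingredients of our argument are classical. The likelihood ratio is the bivariate Gaussian copula density, also known as Mehler's kernel. Comparing the characteristic function of a sum with a L\'evy--Khintchine exponent is the standard route to infinitely divisible limits \cite{GK1954,Feller1971}; see \cite{PitmanPitman2016} for a direct Fourier treatment of stable laws. The scale $\rho_K\log K\to c$ and the intensity $\exp(-c+\sqrt{2c}\,v)$ already occur for maxima of strongly dependent Gaussian sequences \cite{MY1975}, \cite[Chapter~6]{LLR1983}.

Other studies of heavy-tailed combination tests concern vanishing levels. They include first-order validity \cite{LiuXie2020,GuiJiangWang2025}, approximate component $p$-values \cite{YangXue2026} and second-order corrections \cite{Liu2026}.

\subsection{Notation}
The standard normal distribution function is $\Phi$, with $\barPh=1-\Phi$ and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$. The symbol $\Cau$ denotes a standard Cauchy variable independent of everything else. The arrows $\dto$ and $\pto$ denote convergence in distribution and in probability. Levels satisfy $\alpha\in(0,1/2)$ unless another range is given.

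\subsection{Organization}
Section~\ref{sec:setup} describes the model. Sections~\ref{sec:raw} and~\ref{sec:bl} state the results for the raw and calibrated tests, and Section~\ref{sec:conclusion} concludes. Appendices~\ref{app:lemma} and~\ref{app:weak} prove the main theorem and the exactness criterion. Appendices~\ref{app:fixed} and~\ref{app:bl} prove the remaining statements.

\section{Setup and the Gaussian benchmark}\label{sec:setup}

Let $V,\varepsilon_1,\varepsilon_2,\dots$ be independent standard normal variables. For $\rho\in[0,1)$ put
\[
  Z_i=\sqrt\rho\,V+\sqrt{1-\rho}\,\varepsilon_i,\qquad i=1,\dots,K.
\]
The one-sided $p$-value $\barPh(Z_i)$ has Cauchy score $f(Z_i)$, where
\[
  f(z)=\tan\{\pi(\Phi(z)-1/2)\}.
\]
The map $f$ is an odd increasing bijection of $\R$ that carries the standard normal law to the standard Cauchy law. We write $g=f^{-1}$. The raw CCT rejects when
\[
  T_K:=\frac1K\sum_{i=1}^K f(Z_i)>t_\alpha:=\cot(\pi\alpha).
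\]
Given $V=v$, the statistic $T_K$ is the average of $K$ independent copies of
\[
  X_\rho^{(v)}:=f\bigl(\sqrt\rho\,v+\sqrt{1-\rho}\,\varepsilon_1\bigr).
\]

\section{Raw CCT at fixed levels}\label{sec:raw}

The five statements of this section carry the same numbers as their counterparts in \cite{Ota2026}.

\subsection{Fixed positive correlation}
For fixed $\rho>0$ the conditional mean $\mu_\rho(v):=\E X_\rho^{(v)}$ exists and determines the limit. The next two results are not needed for the main theorem.

\begin{theorem}[Limit at fixed correlation]\label{thm:fixed}
For $\rho\in(0,1)$, we have $T_K\to\mu_\rho(V)$ almost surely and $\Pbb(T_K>t_\alpha)\to\Pbb(\mu_\rho(V)>t_\alpha)$.
\end{theorem}

\begin{proposition}\label{prop:iterated}
For every $v\in\R$, $\rho\mu_\rho(v)\to\sqrt{2/\pi}\,ve^{v^2/2}$ as $\rho\downarrow0$. Moreover,
\[
  \lim_{\rho\downarrow0}\lim_{K\to\infty}\Pbb(T_K>t_\alpha)=\frac12,
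  \qquad
  \lim_{K\to\infty}\lim_{\rho\downarrow0}\Pbb(T_K>t_\alpha)=\alpha.
\]
\end{proposition}

\subsection{Weakening dependence}
Now let $\rho=\rho_K\to0$, not necessarily monotonically. Define the two scales and the centring by
\[
  c_K=\rho_K\log K,\qquad
  s_K=\sqrt{\rho_K}\,(\log K)^{3/2},\qquad
  b_K(v)=\E\bigl[X_{\rho_K}^{(v)}\1\{|X_{\rho_K}^{(v)}|\le K\}\bigr].
\]
For $c\in[0,\infty)$ let $\lambda^\pm=\exp(-c\pm\sqrt{2c}\,v)$, and for $c=\infty$ let $\lambda^\pm=0$. Let $S_{c,v}$ have the characteristic function
\begin{equation}\label{eq:stable}
  \E e^{iuS_{c,v}}
  =\exp\left\{\int_\R\bigl(e^{iux}-1-iux\1\{|x|\le1\}\bigr)
  \frac{\lambda^+\1\{x>0\}+\lambda^-\1\{x<0\}}{\pi x^2}\,dx\right\}.
\end{equation}
This law is $1$-stable for finite $c$, and $S_{\infty,v}=0$. For $c=0$ the exponent is $\int_\R(\cos ux-1)(\pi x^2)^{-1}dx=-|u|$, so $S_{0,v}$ is standard Cauchy. Finally, set
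\[
  \kappa=\frac{4\sqrt2}{3\pi},\qquad
  B_c(v)=\frac2\pi\int_0^{\sqrt{2c}}te^{-t^2/2}\sinh(vt)\,dt,
\]
and
\[
  \beta_0(v)=\kappa v,\qquad
  \beta_c(v)=c^{-3/2}B_c(v)\quad(0<c<\infty),\qquad
  \beta_\infty(v)=0.
\]
For finite $c$, the function $\beta_c$ is odd, continuous and strictly increasing.

\begin{theorem}[Stable fluctuation and centring]\label{thm:main}
Suppose that $\rho_K\to0$ and $c_K\to c\in[0,\infty]$, and fix $v\in\R$. Given $V=v$,
\begin{equation}\label{eq:fluct}
  T_K-b_K(v)\dto S_{c,v}.
\end{equation}
The centring satisfies
\begin{equation}\label{eq:centre}
  b_K(v)=s_K\{\beta_c(v)+o(1)\}.
\end{equation}
In particular, $\rho_Kb_K(v)\to B_c(v)$ if $c<\infty$, and $b_K(v)=\kappa vs_K+o(s_K)$ if $c=0$.
\end{theorem}

Both conclusions come from the likelihood ratio of Lemma~\ref{lem:density}. Its values at scores of order $\pm K$ are asymptotically $\lambda^\pm$, which gives \eqref{eq:fluct}. Its asymmetry, summed over the scales $K^y$ with $0<y<1$, gives \eqref{eq:centre}. Integrating over $V$ yields the limiting size.

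\begin{corollary}\label{cor:phase}
Suppose that $\rho_K\to0$.
\begin{enumerate}
\item If $s_K\to s\in[0,\infty)$, then $T_K\dto\Cau+\kappa sV$, and
\[
  \Pbb(T_K>t_\alpha)\to\Psi_\alpha(s):=\E\left[\frac12-\frac1\pi\arctan(t_\alpha-\kappa sV)\right].
\]
\item If $s_K\to\infty$, then $\Pbb(T_K>t_\alpha)\to1/2$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:iff}
Suppose that $\rho_K\to0$. For each $\alpha\in(0,1/2)$,
\[
  \Pbb(T_K>t_\alpha)\to\alpha
  \quad\Longleftrightarrow\quad
  \rho_K(\log K)^3\to0.
\]
\end{corollary}

\section{Boundary-layer calibration}\label{sec:bl}

\subsection{The reference family and its validity}
For $s\ge0$ let $F_s$ be the distribution function of $\Cau+\kappa sV$. It is continuous and strictly increasing. Ota's boundary-layer calibrated test (BL-CCT) uses the $p$-value and cutoff
\[
  p_{\rm BL}(t;s)=1-F_s(t),\qquad q_\alpha(s)=F_s^{-1}(1-\alpha),
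\]
with $s=s_K$. Bounded $s_K$ forces $c_K\to0$, so the next result contains both Theorem~4.2 and Corollary~4.3 of \cite{Ota2026}.

\begin{theorem}[Validity of the calibration]\label{thm:bl}
If $c_K\to0$, then
\begin{equation}\label{eq:kolm}
  \sup_{t\in\R}\bigl|\Pbb(T_K\le t)-F_{s_K}(t)\bigr|\to0,
\end{equation}
and hence $\Pbb(T_K>q_\alpha(s_K))\to\alpha$ for every $\alpha\in(0,1)$. Moreover, for $\widehat s_K=s_K$, or for any $\widehat s_K\ge0$ with $\widehat s_K-s_K\pto0$,
\[
  \sup_{u\in[0,1]}\bigl|\Pbb\bigl(p_{\rm BL}(T_K;\widehat s_K)\le u\bigr)-u\bigr|\to0.
\]
\end{theorem}

\subsection{The broader scale}
When $c_K$ does not vanish, the centring alone determines the size. The following statements are Proposition~4.4 and Corollary~4.6 of \cite{Ota2026}, written in terms of $\beta_c$.

\begin{proposition}\label{prop:broad}
If $\rho_K\to0$ and $c_K\to c\in(0,\infty]$, then
\[
  \Pbb(T_K>q_\alpha(s_K))\to\Xi_\alpha(c):=\Pbb\bigl(\beta_c(V)>\kappa z_{1-\alpha}\bigr).
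\]
In particular, the limit is zero for $c=\infty$.
\end{proposition}

\begin{corollary}\label{cor:bliff}
Suppose that $\rho_K\to0$ and $\barPh(\sqrt3)\le\alpha<1/2$. Then $\Xi_\alpha(c)<\alpha$ for all $c>0$, and
\[
  \Pbb(T_K>q_\alpha(s_K))\to\alpha
  \quad\Longleftrightarrow\quad
  \rho_K\log K\to0.
\]
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

In the one-factor Gaussian model, the fixed-level null theory of the CCT reduces to a bounded change of measure from the Cauchy law. The proof also displays the origin of the threshold in Corollary~\ref{cor:iff}. The scores that contribute to the centring span a range of logarithmic length $\log K$. When $c_K\to0$, the two sides of the density differ over most of that range by a relative amount of order $\sqrt{\rho_K\log K}$. The product of these two quantities is $s_K$.

The bound on the likelihood ratio uses the fact that the conditional variance $1-\rho$ is below one. Alternatives that inflate the variance, such as the Gaussian random effects in \cite{Ota2026}, would need a different dominating function.

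\appendix

\section{Auxiliary lemma}\label{app:lemma}

Fix $v\in\R$. For $\rho\in[0,1)$ and $t\in\R$ define
\[
  \ell_\rho(t)=\frac1{\sqrt{1-\rho}}\exp\left\{\frac{v^2}2-\frac{(t-v)^2}{2(1-\rho)}\right\},
  \qquad
  Q_\rho(t)=\frac{\ell_\rho(t)-\ell_\rho(-t)}{t}=\int_{-1}^1\ell_\rho'(rt)\,dr,
\]
where the last expression also defines $Q_\rho(0)$. Give both functions the value $0$ at $t=\pm\infty$. They are then jointly continuous in $(\rho,t)$ on the compact set $[0,1/2]\times[-\infty,\infty]$, so they are bounded there by a constant $A=A(v)$. At $\rho=0$,
\begin{equation}\label{eq:rho0}
  \ell_0(t)=e^{vt-t^2/2},\qquad
  Q_0(t)=2e^{-t^2/2}\,\frac{\sinh(vt)}t,\qquad
  Q_0(0)=2v.
\end{equation}

\begin{lemma}\label{lem:density}
The variable $X_\rho^{(v)}$ has density
\begin{equation}\label{eq:density}
  \frac{\ell_\rho(\sqrt\rho\,g(x))}{\pi(1+x^2)},\qquad x\in\R.
\end{equation}
Moreover, $g(x)\sim\sqrt{2\log x}$ as $x\to\infty$.
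\end{lemma}

\begin{proof}
The identity
\[
  \frac{z^2}2-\frac{(z-\sqrt\rho\,v)^2}{2(1-\rho)}
  =\frac{v^2}2-\frac{(\sqrt\rho\,z-v)^2}{2(1-\rho)}
\]
shows that $N(\sqrt\rho\,v,1-\rho)$ has density $\ell_\rho(\sqrt\rho\,z)$ with respect to $N(0,1)$. Applying the bijection $f$, which carries $N(0,1)$ to the standard Cauchy law, gives \eqref{eq:density}. For the second claim, take logarithms in $\barPh(g(x))=\Pbb(\Cau>x)\sim1/(\pi x)$ and use $\log\barPh(z)\sim-z^2/2$.
\end{proof}

\section{Proofs in Section~\ref{sec:raw}: weakening dependence}\label{app:weak}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
Condition on $V=v$, and write $\rho=\rho_K$, $X=X_\rho^{(v)}$ and $b_K=b_K(v)$. Take $K$ large enough that $\rho\le1/2$.

\medskip\noindent\emph{Step 1: the fluctuation.}
Fix $u\in\R$ and put $h(x)=e^{iux}-1-iux\1\{|x|\le1\}$. By \eqref{eq:density} and the substitution $x\mapsto Kx$,
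\[
  \psi_K:=K\,\E h(X/K)=\int_\R h(x)\,\frac{\ell_\rho(\sqrt\rho\,g(Kx))}{\pi(K^{-2}+x^2)}\,dx.
\]
The integrand is bounded in modulus by $A|h(x)|/x^2$. This is integrable, because $|h(x)|\le u^2x^2/2$ for $|x|\le1$ and $|h(x)|\le2$ otherwise. For $x\ne0$, Lemma~\ref{lem:density} and the oddness of $g$ give
\[
  \sqrt\rho\,g(Kx)=\sqrt{c_K}\,\frac{g(Kx)}{\sqrt{\log K}}\to\operatorname{sign}(x)\sqrt{2c},
\]
and $\ell_0(\pm\sqrt{2c})=\lambda^\pm$ by \eqref{eq:rho0}. By dominated convergence, $\psi_K$ tends to the exponent in \eqref{eq:stable}.

The definition of $h$ gives $\E e^{iuX/K}=1+(iub_K+\psi_K)/K$. Also $|b_K|\le A\log(1+K^2)$ by \eqref{eq:density}. Hence
\[
  \E e^{iu(T_K-b_K)}
  =e^{-iub_K}\left(1+\frac{iub_K+\psi_K}K\right)^K
  =\exp\left\{\psi_K+O\left(\frac{(\log K)^2}K\right)\right\}
  \to\E e^{iuS_{c,v}}.
\]
L\'evy's continuity theorem proves \eqref{eq:fluct}.

\medskip\noindent\emph{Step 2: the centring.}
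Pairing $x$ with $-x$ in \eqref{eq:density} gives
\begin{equation}\label{eq:fold}
  b_K=\frac{\sqrt\rho}\pi\int_0^K\frac{x\,g(x)}{1+x^2}\,Q_\rho(\sqrt\rho\,g(x))\,dx.
\end{equation}
The range $0\le x\le1$ contributes $O(\sqrt\rho)=o(s_K)$. On $[1,K]$ substitute $x=K^y$ to get
\[
  b_K=o(s_K)+\frac{s_K}\pi\int_0^1
  \frac{g(K^y)}{\sqrt{\log K}}\,
  \frac{Q_\rho(\sqrt\rho\,g(K^y))}{1+K^{-2y}}\,dy.
\]
The integrand is bounded in modulus by $Ag(K)/\sqrt{\log K}=O(1)$. For $y>0$ we have $g(K^y)/\sqrt{\log K}\to\sqrt{2y}$, and so $\sqrt\rho\,g(K^y)\to\sqrt{2cy}$. Dominated convergence gives \eqref{eq:centre}, because
\begin{equation}\label{eq:beta}
  \frac1\pi\int_0^1\sqrt{2y}\,Q_0\bigl(\sqrt{2cy}\bigr)\,dy=\beta_c(v).
\end{equation}
Indeed, for $c=0$ the left side is $(2v/\pi)\int_0^1\sqrt{2y}\,dy=\kappa v$, and for $c=\infty$ it is $0$. For $0<c<\infty$, the substitution $t=\sqrt{2cy}$ and \eqref{eq:rho0} turn it into $c^{-3/2}B_c(v)$.

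The last two assertions of the theorem follow from \eqref{eq:centre} and $\rho_Ks_K=c_K^{3/2}$. \qed

\medskip
The proof applies equally along a subsequence. To establish a limit, it suffices to find within each subsequence a further one along which that limit holds. In what follows we may therefore assume, where convenient, that $c_K$ and $s_K$ converge in $[0,\infty]$.

\subsection{Proof of Corollary~\ref{cor:phase}}
If $s_K\to s<\infty$, then $c_K=s_K^2/(\log K)^2\to0$. Theorem~\ref{thm:main} gives $T_K\dto\Cau+\kappa sv$ conditionally on $V=v$. Integrating over $v$ proves (1).

Now let $s_K\to\infty$ and $c_K\to c\in[0,\infty]$. We claim that $b_K(v)\to\infty$ for $v>0$. If $c<\infty$, this follows from \eqref{eq:centre}, since $\beta_c(v)>0$. If $c=\infty$, then $N_K:=e^{1/\rho_K}\le K$ for large $K$. The integrand in \eqref{eq:fold} is nonnegative, because $\ell_\rho(t)\ge\ell_\rho(-t)$ for $t,v\ge0$. We may therefore bound $b_K(v)$ from below by stopping the integral at $N_K$. Step~2 does not require $K$ to be an integer, so it applies with $N_K$ in place of $K$. As $\rho_K\log N_K=1$, it gives
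\[
  b_K(v)\ge\rho_K^{-1}\{\beta_1(v)+o(1)\}\to\infty.
\]
This proves the claim, and by symmetry $b_K(v)\to-\infty$ for $v<0$. Since $T_K-b_K(v)$ is conditionally tight by \eqref{eq:fluct}, we obtain $\Pbb(T_K>t_\alpha\mid V=v)\to\1\{v>0\}$ for $v\ne0$. Integrating over $v$ proves (2). \qed

\subsection{Proof of Corollary~\ref{cor:iff}}
For $t>0$, the even function $a\mapsto\arctan(t+a)+\arctan(t-a)$ has negative derivative on $(0,\infty)$. Since $V$ is symmetric and $t_\alpha>0$, it follows that $\Psi_\alpha(s)>\Psi_\alpha(0)=\alpha$ for $s>0$. Also $1/2>\alpha$. By Corollary~\ref{cor:phase}, along a subsequence with $s_K\to s\in[0,\infty]$ the size converges, and its limit equals $\alpha$ only for $s=0$. Thus the size tends to $\alpha$ if and only if $s_K^2=\rho_K(\log K)^3\to0$. \qed

\section{Proofs in Section~\ref{sec:raw}: fixed positive correlation}\label{app:fixed}

\subsection{Proof of Theorem~\ref{thm:fixed}}
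By Lemma~\ref{lem:density} and $g(1)>0$, there is $\delta>0$ with $g(x)^2\ge4\delta\log x$ for $x\ge1$. Since $(t-v)^2\ge t^2/2-v^2$, we have $\ell_\rho(t)\le(1-\rho)^{-1/2}e^{v^2-t^2/4}$. Therefore
\begin{equation}\label{eq:decay}
  \ell_\rho(\pm\sqrt\rho\,g(x))\le(1-\rho)^{-1/2}e^{v^2}x^{-\delta\rho},\qquad x\ge1.
\end{equation}
By \eqref{eq:density}, $X_\rho^{(v)}$ is integrable. The strong law of large numbers, applied given $V$, yields $T_K\to\mu_\rho(V)$ almost surely. Because $f$ is strictly increasing, so is $\mu_\rho$. Hence $\mu_\rho(V)$ has no atoms, and the rejection probabilities converge. \qed

\subsection{Proof of Proposition~\ref{prop:iterated}}
Pair $x$ with $-x$ in \eqref{eq:density}, and substitute $x=e^{y/\rho}$ on $[1,\infty)$. With $t_\rho(y)=\sqrt\rho\,g(e^{y/\rho})$, this gives
\[
  \rho\mu_\rho(v)=O(\rho)+\frac1\pi\int_0^\infty
  \frac{\ell_\rho(t_\rho(y))-\ell_\rho(-t_\rho(y))}{1+e^{-2y/\rho}}\,dy.
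\]
For $\rho\le1/2$, \eqref{eq:decay} bounds the integrand by a constant times $e^{-\delta y}$. Also $t_\rho(y)\to\sqrt{2y}$ for $y>0$. By dominated convergence and the substitution $y=t^2/2$,
\[
  \rho\mu_\rho(v)\to\frac1\pi\int_\R t\,\ell_0(t)\,dt=\sqrt{2/\pi}\,ve^{v^2/2}.
\]
Thus $\mu_\rho(v)\to\pm\infty$ according to the sign of $v\ne0$, and Theorem~\ref{thm:fixed} gives the first iterated limit. For fixed $K$ and $\rho\downarrow0$, the statistic converges almost surely to $K^{-1}\sum_if(\varepsilon_i)$, which is standard Cauchy. This gives the second. \qed

\section{Proofs in Section~\ref{sec:bl}}\label{app:bl}

Dividing by $s_K$ in Theorem~\ref{thm:main} and integrating over $v$ shows that
\begin{equation}\label{eq:scaled}
  T_K/s_K\pto\beta_c(V)
  \qquad\text{if }\rho_K\to0,\ s_K\to\infty\text{ and }c_K\to c\in[0,\infty].
\end{equation}
We also use P\'olya's theorem: if distribution functions converge pointwise to a continuous distribution function, then they converge uniformly.

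\subsection{Proof of Theorem~\ref{thm:bl}}
Assume that $s_K\to s\in[0,\infty]$. If $s<\infty$, then $T_K$ and $\Cau+\kappa s_KV$ both converge in distribution to $\Cau+\kappa sV$, by Corollary~\ref{cor:phase}. If $s=\infty$, then after division by $s_K$ both converge to $\kappa V$, by \eqref{eq:scaled} with $c=0$. In each case the limit law is continuous, and a common rescaling does not change the supremum in \eqref{eq:kolm}. P\'olya's theorem proves \eqref{eq:kolm}.

For $u\in(0,1)$ it follows that
\[
  \Pbb\bigl(p_{\rm BL}(T_K;s_K)<u\bigr)=\Pbb\bigl(T_K>q_u(s_K)\bigr)\to u,
\]
so $p_{\rm BL}(T_K;s_K)$ is asymptotically uniform. The Cauchy density is at most $1/\pi$, whence
\[
  |p_{\rm BL}(t;s)-p_{\rm BL}(t;s')|\le\frac\kappa\pi\,\E|V|\,|s-s'|.
\]
Thus $p_{\rm BL}(T_K;\widehat s_K)$ is also asymptotically uniform, and P\'olya's theorem gives the last claim. \qed

\subsection{Proof of Proposition~\ref{prop:broad}}
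Here $s_K=\sqrt{c_K}\log K\to\infty$. Since $(\Cau+\kappa sV)/s\to\kappa V$ as $s\to\infty$, the quantiles satisfy $q_\alpha(s_K)/s_K\to\kappa z_{1-\alpha}>0$. The law of $\beta_c(V)$ has no atom at this point, because $\beta_c$ is strictly increasing for $c<\infty$ and zero for $c=\infty$. The claim now follows from \eqref{eq:scaled}. \qed

\subsection{Proof of Corollary~\ref{cor:bliff}}
We use the same inequality for $\sinh$ as \cite{Ota2026}. For $x>0$,
\[
  \frac{\sinh x}x=\prod_{n\ge1}\left(1+\frac{x^2}{\pi^2n^2}\right)<e^{x^2/6}.
\]
Take $v=z:=z_{1-\alpha}\in(0,\sqrt3]$ in \eqref{eq:rho0}. Then $Q_0(t)<2ze^{(z^2-3)t^2/6}\le Q_0(0)$ for $t>0$, so \eqref{eq:beta} gives $\beta_c(z)<\kappa z$ for $0<c<\infty$. By continuity, $\beta_c(z')<\kappa z$ for some $z'>z$. As $\beta_c$ is increasing, $\Xi_\alpha(c)\le\barPh(z')<\alpha$. Also $\Xi_\alpha(\infty)=0$.

If $c_K\not\to0$, then $c_K\to c\in(0,\infty]$ along a subsequence. There the size tends to $\Xi_\alpha(c)<\alpha$, by Proposition~\ref{prop:broad}. If $c_K\to0$, the size tends to $\alpha$ by Theorem~\ref{thm:bl}. \qed

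\end{document}
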